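\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\m}{\mathfrak m}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\Perf}{Perf}

\title[Potentials of direct summands]{Open Gromov--Witten potentials of
direct summands and lines in the mirror quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haney's open mirror theorem states that the relative period of the van Geemen
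lines is the difference of the open Gromov--Witten potentials of two branes on an
embedded Lagrangian in the quintic. We give a short proof of a weaker statement.
Under the same hypotheses we obtain the same formula, including the integrality of
its coefficients away from $3$, for two direct summands of a twisted complex of
Lagrangian spheres. Their potential is defined using the cyclic open-closed map.
Under a further chain-level hypothesis, this definition agrees with Fukaya's for
branes on an embedded Lagrangian. We do not prove that the two summands are such
branes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Periods of the mirror quintic count rational curves on the quintic threefold $X$.
Ganatra--Perutz--Sheridan~\cite{GPS} derived this from the homological mirror
theorem of Sheridan~\cite{She15}. Periods over chains bounded by algebraic curves
should likewise count disks~\cite{MW}. Walcher~\cite{Wal} computed such a period
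for the van Geemen lines and found a series with coefficients in
$\mathbb Q(\sqrt{-3})$. The main theorem of Haney~\cite[Theorem 1.1]{Han} states
that twice this series is a difference of two values of Fukaya's
potential~\cite{Fuk}
\begin{equation}\label{fukaya}
\Psi(E)=\m_{-1}+\sum_{n\ge0}\frac1{n+1}\langle\m_n(b^{\otimes n}),b\rangle .
\end{equation}
Here the brane $E$ is an embedded Lagrangian with a rank one local system and a
bounding cochain $b$, and $\m_{-1}$ counts disks without marked points.

\emph{This paper falls short of that theorem.} We prove its formula and its
integrality assertion, but for two objects of the split-closed category
$D^\pi\F(X)$, and we do not show that they are supported on an embedded
Lagrangian. Since \eqref{fukaya} has no meaning for a direct summand, we replace
differences of \eqref{fukaya} by a relative potential $\Psi(E_1,E_0)$
(Definition~\ref{potential}). In \S\ref{embedded} we explain why we doubt that
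the embedded statement holds.

\begin{theorem}\label{main}
Suppose that the quintic satisfies Assumptions~\ref{A1}--\ref{A3}, which are the
hypotheses of \cite[Theorem 1.1]{Han}. Then there is a twisted complex of
Lagrangian spheres with two direct summands $E_0$ and $E_1$, mirror to van Geemen
lines, such that
\[
\Psi(E_1,E_0)=\sum_{d\ge1}n_d\sum_{k\ge1}\frac{\chi(k)}{k^2}Q^{kd},
\]
where $\chi$ is the nontrivial character modulo $3$ and the $n_d$ are twice the
numbers of \cite[\S6.1]{Wal}. Moreover $n_d\in\sqrt{-3}\,\Z[\frac13]$.
\end{theorem}

The next result justifies calling $\Psi(E_1,E_0)$ an open Gromov--Witten
potential. Its extra hypothesis is not used for Theorem~\ref{main}.

\begin{theorem}\label{agree}
Suppose that Assumption~\ref{A4} also holds. If $E_0$ and $E_1$ are obtained from
one embedded graded spin Lagrangian by choosing rank one complex local systems and
bounding cochains, then
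\[
\Psi(E_1,E_0)=\Psi(E_1)-\Psi(E_0).
\]
\end{theorem}

We write $\Lambda\supset\Lambda_0\supset\Lambda_+$ for the Novikov field over
$\C$, its valuation ring and its maximal ideal, and we put $\theta=Q\partial_Q$.

\subsection{Background on lines in the mirror quintic}\label{lines}
Consider the Dwork quintic
$Y_z=\{\prod x_j=z^{1/5}\sum x_j^5\}\subset\mathbb P^4$. The mirror quintic
$X^\vee_z$ is a projective toric crepant resolution of $Y_z/G$, where
$G=(\Z/5)^3$. For each primitive cube root of unity $\omega$, the threefold $Y_z$
contains the van Geemen line
\[
(s+t:s+\omega t:s+\omega^2t:as:a's),\qquad a^5+a'^5=27,\quad aa'=30z^{1/5}.
\]
We take for $a,a'$ real Puiseux series in $z$. Let $C_0,C_1\subset X^\vee$ be the
proper transforms of the images of these two lines. Conjugation of coefficients
exchanges them and fixes the toric divisors, which span $H^2(X^\vee_z)$. Hence
$C_1-C_0$ bounds a rational chain $\Gamma$.

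Normalize the holomorphic volume form $\Omega$ so that its period over the
vanishing torus is $\varpi=\sum a_nz^n$, where $a_n=(5n)!/n!^5$. With
$\vartheta=z\partial_z$, the periods of $\Omega$ span the kernel of
\[
\mathcal L=\vartheta^4-5z(5\vartheta+1)(5\vartheta+2)(5\vartheta+3)(5\vartheta+4).
\]
Walcher's computation \cite[\S2.2]{Wal} says that
\begin{equation}\label{walcher}
(2\pi i)^2\mathcal L\int_\Gamma\Omega=\pm2f,\qquad
f=\sqrt{-3}\cdot\frac{32}{45}\cdot
\frac{63y+1824y^2-512y^3}{(1-128y/3)^{5/2}},
\end{equation}
where $y=5^5z$. One may take $\Gamma$ in $Y_z$ or in $X_z^\vee$, since the images
of the two chains in $Y_z/G$ differ by a cycle. Let $w\in z\C[[z]]$ solve
$\mathcal Lw=f$, let $z=z(Q)$ be the mirror map, and set
\begin{equation}\label{W}
W(Q)=\frac{2w}{\varpi}
=\sqrt{-3}\Bigl(280000\,Q+\frac{22296200000}{3}\,Q^2+\cdots\Bigr).
\end{equation}
The numbers of \cite[\S6.1]{Wal} are defined by expanding $w/\varpi$ in the form
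of Theorem~\ref{main}. So the formula to be proved is $\Psi(E_1,E_0)=W$.

\subsection{Open Gromov--Witten invariants and homological mirror symmetry}
A category over $\Lambda$ is also a category over $\C$. Two objects with the same
Chern character over $\Lambda$ can have different Chern characters over $\C$. The
difference is an invariant $\delta$ that every $\Lambda$-linear equivalence
preserves (\S\ref{cyclic}). For sheaves it is the derivative of a normal function
(\S\ref{periods}), and for branes it is the second derivative of \eqref{fukaya}
(\S\ref{disks}). We therefore need neither a classification of extensions of
Hodge structures nor a potential for immersed Lagrangians, which occupy
\cite[\S\S5, 7]{Han}. The geometry of \cite[\S\S2--4]{Han} is absent too, but only
because our conclusion is weaker.

The closest earlier work is Hugtenburg's~\cite{HugB}. He attaches a relative
cyclic homology group with a connection to an object, and recovers open
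Gromov--Witten invariants from it. Our $\delta$ repackages that extension, and
Theorem~\ref{agree} is a version of his comparison theorem. For algebraic cycles,
$\delta$ is the infinitesimal invariant of Griffiths, as refined by Green and
Voisin~\cite{Gre,Voi}. The description of Getzler's connection as a connecting
homomorphism is due to Kaledin and to Petrov--Vaintrob--Vologodsky~\cite{PVV},
after Katz--Oda. Walcher observed the integrality of the $n_d$, and
Schwarz--Vologodsky--Walcher~\cite{SVW} proved integrality for such series away
from finitely many primes. In \S\ref{integrality} we follow their method for
$p\ge7$ and treat $p=2,5$ by a direct estimate.

\subsection{Embedded Lagrangians}\label{embedded}
Under Assumptions~\ref{A1}--\ref{A4}, the full statement of
\cite[Theorem 1.1]{Han} would follow from Theorems~\ref{main} and~\ref{agree} if
$E_0$ and $E_1$ were isomorphic to branes on one embedded Lagrangian. The
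Lagrangian proposed in \cite{Han} is a smoothing of a Lagrangian with $145$
Harvey--Lawson cone points. Its local systems are not unitary over $\Lambda$,
because they are chosen to cancel the flux of the smoothing \cite[\S4.5]{Han}. The
small disks created by the smoothing, and all their multiple covers, then have
weight $Q^0$. So Gromov compactness does not make \eqref{fukaya} converge, and
Theorem~\ref{agree} does not apply.

\begin{remark}
This remark is heuristic and is not used below. The limit at $z=0$ of the normal
function of a van Geemen line was found in \cite{LW}. As rewritten in
\cite[\S1.2]{Han}, it corresponds to $130$ times the volume $v$ of a regular ideal
tetrahedron. Following Jockers--Morrison--Walcher, whose prediction is reported
there, one expects this limit to be the volume of a flat bundle on the mirror
Lagrangian. Flat line bundles have volume zero. Cone points, on the other hand,
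can contribute dilogarithms, and with suitable signs the $145$ cones give
$125v+15\cdot\frac23v-5v=130v$. We therefore suspect that no smooth Lagrangian
with a rank one local system over $\Lambda_0$ represents $E_i$.
\end{remark}

\section{Cyclic homology and the infinitesimal invariant}\label{cyclic}
\subsection{The invariant}
Let $K\supset\C$ be a field with a $\C$-linear derivation $\theta$, and let
$\mathcal C$ be a strictly unital $K$-linear $A_\infty$-category. Denote by $C$ its
normalized negative cyclic complex. We grade it cohomologically, with $|u|=2$ and
differential $d=d_0+uB$. Denote by $\tC$ the same complex for $\mathcal C$
regarded as a $\C$-linear category. There is a surjective chain map
$\pi\colon\tC\to C$.

We recall Getzler's Cartan formula~\cite{Get,She20}. A normalized Hochschild
cochain $\varphi$, with coboundary $\partial\varphi$, acts on cyclic chains by a
Lie derivative $L_\varphi$ and a contraction $I_\varphi$. With suitable sign
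conventions,
\begin{equation}\label{cartan}
[d,I_\varphi]=uL_\varphi+I_{\partial\varphi}.
\end{equation}
Suppose that $\varphi$ has one input. Then each term of
$I_\varphi(a_0\otimes\dots\otimes a_n)$ applies $\varphi$ to one $a_i$ with
$i\ge1$. It then either applies an $A_\infty$-operation to a cyclic block
containing $\varphi(a_i)$ and $a_0$, or rotates the word, prefixes a unit and
multiplies by $u$.

On each morphism space choose a $\C$-linear operator $D$ of degree zero that kills
the units and satisfies $D(\lambda a)=\theta(\lambda)a+\lambda Da$. It is a
Hochschild cochain over $\C$, and $\partial D$ is $K$-multilinear. The
Getzler--Gauss--Manin connection is by definition $u^{-1}\G$, where
$\G=uL_D+I_{\partial D}$ acts on $C$. Set $J=\pi I_D\colon\tC\to C$. Then
\eqref{cartan} gives
\begin{equation}\label{homotopy}
dJ+Jd=\G\pi .
\end{equation}

\begin{lemma}\label{canonical}
The restriction of $J$ to $\ker\pi$ does not depend on $D$, and it commutes with
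strict $K$-linear functors.
\end{lemma}
\begin{proof}
Let $F$ be a strict functor, and let $D'$ and $J'$ be the operators on its target.
Then $J'F_*-F_*J$ is given by the formula for a contraction, with $D'F-FD$ applied
to one input and $F$ to the others. Since $D'F-FD$ is $K$-linear, this expression
is $K$-multilinear. So it factors through $\pi$. Taking $F$ to be the identity
gives the first assertion.
\end{proof}

The Chern character of an object $E$ is the class of its unit $1_E$. Call $E_0$
and $E_1$ \emph{homologous} if the cycle $x=1_{E_1}-1_{E_0}\in\tC$ has exact image
in $C$. As $\pi$ is onto, we can then choose $y$ with $x'=x-dy\in\ker\pi$. By
\eqref{homotopy}, $Jx'$ is a cycle. Any other choice is $y+y'$ with $\pi y'$ a
cycle, and it changes $Jx'$ by $dJy'-\G\pi y'$. We obtain a well-defined class
\[
\delta(E_1,E_0)=[Jx']\in H^1(C)/\G H^{-1}(C),
\]
which depends only on $[x]\in H^0(\tC)$.

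\begin{lemma}\label{natural}
The class $\delta$ is natural for $K$-linear $A_\infty$-functors. If $K'\supset K$
has a derivation that restricts to $c\,\theta$, with $c\in K'$, then extension of
scalars to $K'$ replaces the representative $Jx'$ by $c\,Jx'$.
\end{lemma}
\begin{proof}
For strict functors this is Lemma~\ref{canonical}. A general functor
$F\colon\mathcal C\to\mathcal D$ has a mapping path category, with the objects of
$\mathcal C$ and morphism spaces
\[
\mathcal C(A,A')\oplus\mathcal D(FA,FA')\oplus\mathcal D(FA,FA')[-1].
\]
Its projections to $\mathcal C$ and $\mathcal D$ are strict, the first is a
quasi-equivalence, and the resulting zigzag represents $F$. For the last
assertion, use the operator on $K'\otimes\mathcal C$ that restricts to $cD$.
\end{proof}

\subsection{The potential}
Let $V=H^{\mathrm{even}}(X;\Lambda)$. We use the basis $e_3,e_2,e_1,e_0$
consisting of the unit, the hyperplane class, the class of a line and the class of
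a point. Let $F^pV$ be the span of the $e_i$ with $i\ge p$. After setting $u=1$,
the quantum connection $\nabla=\theta+u^{-1}e_2\star$ is given by
\[
\nabla e_3=e_2,\qquad\nabla e_2=\Y e_1,\qquad\nabla e_1=e_0,\qquad\nabla e_0=0,
\]
where $\Y=5+2875Q+\cdots$ is the Yukawa coupling. Assumptions~\ref{A1}--\ref{A3}
enter the proof of Theorem~\ref{main} only through the following closed-string
theorem, which is also the input to \cite[\S6]{Han}.

\begin{theorem}[\cite{She15,GPS,Tu}, with \cite{BKR} for the resolution]\label{gps}
Under Assumptions~\ref{A1}--\ref{A3} the following hold.
\begin{enumerate}
\item $D^\pi\F(X)$ is split-generated by Lagrangian spheres. It is
quasi-equivalent to $\Perf(X^\vee_\Lambda)$, where the base change is along
$z=z(Q)$.
\item $\OC^-$ is an isomorphism. In particular it identifies
$\G\colon H^{-1}(C)\to H^1(C)$ with $\nabla\colon F^2V\to F^1V$.
\item The isomorphism $V\cong H^3_{dR}(X^\vee_\Lambda)$ given by (1), (2) and the
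Hochschild--Kostant--Rosenberg (HKR) map respects connections and pairings. It
sends $e_3$ to the normalized volume form $\pm(2\pi i)^3\Omega/\varpi$, and the
$e_0$-coefficient of a section $v$ is $\pm\varpi^{-1}\int v\wedge\Omega$.
\end{enumerate}
\end{theorem}

The usual twist of the HKR map by $\mathrm{td}^{1/2}$ acts trivially on $H^3$, so
we omit it. For $v=\sum v_ie_i$, put
\[
\rho(v)=v_3-\theta v_2+\theta^2\bigl(\Y^{-1}(v_1-\theta v_0)\bigr),
\qquad P=\theta^2\circ\Y^{-1}\circ\theta^2 .
\]
Substituting the formulas for $\nabla e_i$ gives
\begin{equation}\label{rho}
\rho(\nabla v)=-Pv_0\quad(v\in V),\qquad
v\equiv\rho(v)e_3 \bmod \nabla F^2V\quad(v\in F^1V).
\end{equation}
So $\rho$ is defined on $F^1V/\nabla F^2V$. The operator $P$ is a bijection of
$\Lambda_+$, because $\theta$ is one and $\Y$ is a unit of $\Lambda_0$.

\begin{definition}\label{potential}
The \emph{relative potential} of homologous objects $E_0,E_1$ of $D^\pi\F(X)$ is
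the unique $\Psi(E_1,E_0)\in\Lambda_+$ with
\[
P\,\Psi(E_1,E_0)=\rho\bigl(\OC^-\delta(E_1,E_0)\bigr).
\]
It is defined whenever the right side lies in $\Lambda_+$.
\end{definition}

The proofs below show that the right side does lie in $\Lambda_+$ in
Theorems~\ref{main} and~\ref{agree}.

\section{Mirrors to lines and relative period integrals}\label{periods}
Let $k\subset\Lambda$ be a finite extension of $\C(z)$ over which $C_0$ and $C_1$
are defined, and give it the derivation $\vartheta$. We work with
$\Perf(X^\vee_k)$. We use the following facts from \cite{Kel,Wei}. The HKR map
\[
\epsilon(a_0\otimes\dots\otimes a_n)=\tfrac1{n!}\,a_0\,da_1\cdots da_n
\]
identifies $\tC$ and $C$ with the derived sections of
$(\Omega^\bullet_{X^\vee/\C}[[u]],u\,d_{dR})$ and
$(\Omega^\bullet_{X^\vee/k}[[u]],u\,d_{dR})$. It is compatible with restriction to
open subsets, and it sends $1_E$ to the de Rham Chern character of $E$.

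The sheaves $\mathcal O_{C_i}$ have Chern characters $[C_i]+[\mathrm{pt}]$ over
$k$, so they are homologous. Choose $x'\in\ker\pi$ for them as in \S\ref{cyclic}.
An absolute form that vanishes as a relative form is a multiple of $dz/z$. Thus
\[
\epsilon[x']=\frac{dz}z\wedge\beta\qquad\text{with }\beta\in F^1H^3_{dR}(X^\vee/k).
\]

\begin{lemma}\label{Jbeta}
We have $\epsilon[Jx']=\beta$.
\end{lemma}
\begin{proof}
Let $U$ be a nonempty affine open subset that misses $C_0\cup C_1$. We first show
that $H^3_{dR}(X^\vee/k)\to H^3_{dR}(U/k)$ is injective. Its kernel is horizontal.
It consists of classes supported on a surface, and these are orthogonal to
$\Omega$. So the kernel is orthogonal to all derivatives of $\Omega$, which span
$H^3$.

It therefore suffices to prove the equality on $U$. By Lemma~\ref{canonical} and
Morita invariance, we may compute with the algebra $\mathcal O(U)$. Both sheaves
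vanish on $U$, so the class of $x'|_U$ in $H^0(\ker\pi)$ is represented by $dy$
for some $y\in\tC(\mathcal O(U))$. Since $U$ is smooth and affine, we can take $D$
to be a derivation of $\mathcal O(U)$ that extends $\vartheta$. Then
$\partial D=0$, and \eqref{homotopy} shows that $Jdy$ is cohomologous to
$uL_D\pi y$. The map $\epsilon$ carries $L_D$ to the Lie derivative of forms, and
\[
u\,\mathrm{Lie}_D\,\epsilon(y)=\iota_D\,\epsilon(dy)+u\,d_{dR}\,\iota_D\,\epsilon(y).
\]
As a relative form, the first term on the right represents $\beta|_U$. The second
is exact.
\end{proof}

The next lemma is classical~\cite{Gre,Voi}.

\begin{lemma}\label{normal}
Over a small disk around a general value of $z$, there is a holomorphic section
$\nu$ of $H^3$ with $\nabla_\vartheta\nu=\beta$ and
$\int\nu\wedge\Omega=\pm(2\pi i)^2\int_\Gamma\Omega$.
\end{lemma}
\begin{proof}
Work on the total space over the disk, and let $Z$ be the cycle swept out by
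$C_1-C_0$. Represent $\frac{dz}z\wedge\beta$ by a closed smooth form $\alpha$ that
is a multiple of $dz$. Its class in $\mathbb H^4(\Omega^{\ge2})$ is
$\mathrm{ch}_2(\mathcal O_{C_1})-\mathrm{ch}_2(\mathcal O_{C_0})$, which is the
class of $Z$. Hence $\alpha=\pm(2\pi i)^2[Z]+d_{dR}T$, where $[Z]$ is the current
of integration and $T$ is a current in $F^2$. Choose $\Gamma$ in a smooth family.
With the right sign, the current $N=\pm(2\pi i)^2[\Gamma]+T$ satisfies
$d_{dR}N=\alpha$.

It follows that $N$ is smooth up to an exact current. The smooth representative is
closed on each fiber, and its fiberwise classes form a section $\nu$ with
$\nabla\nu=\frac{dz}z\otimes\beta$. Finally, $T$ contributes nothing to
$\int\nu\wedge\Omega$, for reasons of type.
\end{proof}

\begin{proof}[Proof of the formula in Theorem~\ref{main}]
Let $E_i$ be the mirror of $\mathcal O_{C_i}$ under Theorem~\ref{gps}(1). Then
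$E_0\oplus E_1$ is a summand of a twisted complex of Lagrangian spheres. By
Lemmas~\ref{natural} and~\ref{Jbeta}, the class $\OC^-\delta(E_1,E_0)$ is
represented by $(\theta\log z)\beta$. Its coefficients in the basis $e_i$ are
convergent Puiseux series, so we may compute with them on a small disk near $Q=0$.
There $(\theta\log z)\beta=\nabla_\theta\nu$ by Lemma~\ref{normal}, and
\eqref{rho} gives
\[
\rho\bigl(\OC^-\delta(E_1,E_0)\bigr)=-P\nu_0,\qquad
\nu_0=\pm\frac{(2\pi i)^2}{\varpi}\int_\Gamma\Omega .
\]
By \eqref{walcher} and \eqref{W}, we have $\nu_0=\pm W+\Pi/\varpi$ with
$\mathcal L\Pi=0$. The function $\Pi/\varpi$ is the $e_0$-coefficient of a flat
section, so $P$ kills it by \eqref{rho}. Hence
\begin{equation}\label{result}
\rho\bigl((\theta\log z)\beta\bigr)=\pm PW .
\end{equation}
Since $W\in\Lambda_+$, this says that $\Psi(E_1,E_0)=\pm W$. Exchanging the two
lines reverses the sign, and we label them so that it is positive.
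\end{proof}

\section{Integrality}\label{integrality}
Let $T_p$ denote the substitution $Q\mapsto Q^p$. By M\"obius inversion,
\[
\sum_dn_dQ^d=\prod_p\bigl(1-\chi(p)p^{-2}T_p\bigr)W .
\]
The series $W/\sqrt{-3}$ has rational coefficients, and the factors for primes
other than $p$ preserve $p$-integrality. So the following proposition completes
the proof of Theorem~\ref{main}. We use the Lian--Yau theorem that
$z(Q)\in Q+Q^2\Z[[Q]]$~\cite{LY}.

\begin{proposition}
For each prime $p\ne3$, the series $W(Q)-\chi(p)p^{-2}W(Q^p)$ is $p$-integral.
\end{proposition}

\begin{proof}[Proof for $p=2,5$]
It is enough to show that $p^2$ divides $w$, since it then divides $W$. Write
$f=\sum f_mz^m$ and $w=\sum w_nz^n$. The recursion $\mathcal Lw=f$ has the
solution
\[
w_n=a_n\sum_{m=1}^n\frac{f_m}{m^4a_m}.
\]
Since $(1-4s)^{-5/2}\in\Z[[s]]$, formula \eqref{walcher} shows that
$v_p(f_m)\ge5m-1$ for both primes. The integer $m^4a_m$ divides $(5m)!/m!$, whose
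$5$-adic valuation is $m$. For $m\ge2$ its $2$-adic valuation is at most $5m-3$,
because $5m$ is not a power of $2$ and $m!$ is even. Finally
$f_1/a_1=3500\sqrt{-3}/3$. So $p^2$ divides every term of the sum.
\end{proof}

\begin{proof}[Proof for $p\ge7$]
Let $O$ be the Witt ring of $\overline{\mathbb F}_p$, and let $R$ be the $p$-adic
completion of $O((Q^{1/5}))$. Let $\sigma$ be the lift of Frobenius to $R$ with
$\sigma(Q^{1/5})=Q^{p/5}$. It acts on power series by the same rule, and
$\sigma W=\chi(p)W(Q^p)$.

The Dwork quintic $Y$ is smooth over $R$, and both lines are defined over $R$. Put
$M=H^3_{dR}(Y/R)^G$. The series
$\Y=5(\theta\log z)^3\varpi^{-2}(1-5^5z)^{-1}$ is a unit of $\Z_p[[Q]]$, so
$e_i\in F^iM$. The Gram matrix of the $e_i$ is invertible, so they form a basis of
$M$. We quote two facts about the crystalline Frobenius $\phi$, which is
$\sigma$-linear and satisfies $\nabla\phi=p\phi\nabla$.
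\begin{enumerate}
\item[(a)] We have $\phi e_0=e_0$ and $\phi e_1=pe_1$. For $i=2,3$, we have
$\phi e_i\in p^i(e_i+\Z_p[[Q]]e_1+\Z_p[[Q]]e_0)$ \cite{KSV,Sha}.
\item[(b)] Second Chern classes lift to syntomic cohomology~\cite{Gro}. Hence they
are killed by $1-\phi/p^2\colon\mathbb H^4(\widehat\Omega^{\ge2}_{Y/O})\to
\mathbb H^4(\widehat\Omega^\bullet_{Y/O})$.
\end{enumerate}

Let $Z$ be the sum of the $G$-translates of the difference of the two lines. Its
class over $R$ vanishes, so its class over $O$ is $\frac{dQ}Q\wedge\beta'$ with
$\beta'\in F^1M$. By \eqref{rho} we may take $\beta'=\rho(\beta')e_3$. Both $Y$
and $Z$ are defined over a finite extension of $\mathbb Q(z)$, so $\rho(\beta')$
can be computed over $\C$. The computation leading to \eqref{result} gives
$\rho(\beta')=\pm PW$. Since $\sigma(dQ/Q)=p\,dQ/Q$, fact (b) now says that
\[
(1-\phi/p)(PW\,e_3)\in\nabla M .
\]

Consider the formal section
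\[
\nu=We_0-(\theta W)e_1+(\Y^{-1}\theta^2W)e_2-\theta(\Y^{-1}\theta^2W)e_3 ,
\]
which satisfies $\nabla\nu=-PW\,e_3$. The coefficients of
$\eta=(1-\phi/p^2)\nu$ lie in $Q\,O[\frac1p][[Q]]$, and $\nabla\eta=\nabla\xi$ for
some $\xi\in M$. Compare coefficients in this equation, as two-sided series in
$Q^{1/5}$. The $e_3$-component shows that $\xi_3-\eta_3$ is constant. As the image
of $\theta$ has no constant terms, the $e_2$-component shows that this constant is
zero and that $\xi_2-\eta_2$ is constant. Continuing in this way, each
$\xi_i-\eta_i$ is constant. Since $\eta$ has no constant term, it is integral.

By (a), $\eta_3=(1-p\sigma)\nu_3$ and $\eta_2=(1-\sigma)\nu_2$. On series without
constant term, these operators are inverted by $Q$-adically convergent geometric
series. So $\nu_3$ and $\nu_2$ are integral. Using (a) again, $\eta_0$ differs
from $W-p^{-2}\sigma W$ by an integral series, and the result follows.
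\end{proof}

\section{Comparison with Fukaya's potential}\label{disks}
Let $\mathcal A$ be the curved category over $\Lambda_0$ from which $\F(X)$ is
obtained by choosing bounding cochains. Its morphism spaces consist of
differential forms with coefficients in $\Lambda_0$, and we let $D$ act by
$\theta$ on the coefficients. We complete its cyclic complexes for the energy
filtration and extend scalars to $\Lambda$. Formula \eqref{cartan} holds in the
curved case, hence so does \eqref{homotopy}.

Inserting bounding cochains in all possible ways defines chain maps $S$ from the
complexes $\tC$ and $C$ of $\F(X)$ to those of $\mathcal A$. Under
Assumption~\ref{A4} we have $\OC^-=\OC_0\circ S$.

\begin{proof}[Proof of Theorem~\ref{agree}]
By Assumption~\ref{A4}(i), the cycles $1_{E_0}$ and $1_{E_1}$ have the same image
under $\OC^-$. So the branes are homologous, by Theorem~\ref{gps}(2). Choose
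$x'=x-dy$ for them as in \S\ref{cyclic}.

On $\tC(\mathcal A)$ define $\OC'=H\pi+\OC_0J$. The terms of $J$ that involve $u$
begin with a unit, so $\OC'$ is independent of $u$ by Assumption~\ref{A4}(i). From
\eqref{homotopy} and Assumption~\ref{A4}(ii) we get
$\OC'\circ d=u\nabla\circ\OC_0\circ\pi$. The coefficient of $u$ in this identity
is
\begin{equation}\label{B}
\OC'\circ B=\theta\circ\OC_0\circ\pi .
\end{equation}

The difference $JS-SJ$ consists of the terms in which $D$ acts on an inserted
bounding cochain. These are $\Lambda$-multilinear in the original inputs, so they
vanish on $\ker\pi$. Since $\pi Sx'=0$, we find
\[
\OC^-(Jx')=\OC'(Sx')=\OC'(Sx)-u\nabla\OC_0(\pi Sy).
\]
For degree reasons, the last term lies in $\nabla F^2V$.

Let $E$ be either brane, and $b$ its bounding cochain. Then
\[
S1_E=\sum_{n\ge0}1\otimes b^{\otimes n}=1+B\gamma,\qquad
\gamma=\sum_{n\ge1}\frac1n\,b^{\otimes n}.
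\]
Differentiate \eqref{fukaya}. By cyclic symmetry, the terms containing $\theta b$
add up to $\langle\sum_n\m_n(b^{\otimes n}),\theta b\rangle$, which is zero by the
Maurer--Cartan equation. Assumption~\ref{A4}(iii) therefore gives
$\OC_0(\pi\gamma)=\theta(\Psi(E)-\m_{-1})\,e_1$. As $J1=0$, formula \eqref{B}
yields
\[
\OC'(S1_E)=H(1)+\theta^2\bigl(\Psi(E)-\m_{-1}\bigr)e_1 .
\]
By Assumption~\ref{A4}(iv), it follows that
$\OC'(Sx)=\theta^2(\Psi(E_1)-\Psi(E_0))\,e_1$. Applying $\rho$ gives
$P(\Psi(E_1)-\Psi(E_0))$, as required.
\end{proof}

\appendix
\section{Assumptions on the cyclic open-closed map}
We use the de Rham model of $\F(X)$ described in \cite[Appendix A]{Han}. The first
three assumptions are those of \cite[Appendix B]{Han}.

\begin{assumption}\label{A1}
The category $\F(X)$ and its open-closed and closed-open maps have the structural
properties listed in \cite[\S2.5]{SS}.
\end{assumption}

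\begin{assumption}\label{A2}
The open-closed map $\OC_0$ on Hochschild chains of $\mathcal A$ extends to a
sequence of maps $\OC_m$ to $H^*(X;\Lambda)$, of degree $3-2m$, such that
$\sum u^m\OC_m$ vanishes on the image of $d$.
\end{assumption}

\begin{assumption}\label{A3}
The induced map $\OC^-$ on the negative cyclic homology of $\F(X)$ intertwines the
Getzler--Gauss--Manin connection and the quantum connection.
\end{assumption}

The proof of Theorem~\ref{main} applies to any model in which Theorem~\ref{gps}
holds. For the relative Fukaya category, Ganatra--Sheridan~\cite{GS} have
constructed a cyclic open-closed map that respects connections and pairings. The
last assumption is used only for Theorem~\ref{agree}.

\begin{assumption}\label{A4}
The following hold at the chain level, with suitable orientation conventions.
\begin{enumerate}
\item[(i)] We have $\OC_m=0$ for $m>0$. The map $\OC_0$ sends the unit of $L$ to
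$[L]$, and kills $1\otimes a_1\otimes\dots\otimes a_n$ for $n\ge1$.
\item[(ii)] There is a filtered $\Lambda_0$-linear map $H$, independent of $u$,
such that $u\nabla\circ\OC_0-\OC_0\circ\G=H\circ d$ on $C(\mathcal A)$.
\item[(iii)] (Divisor axiom.) If $L$ is embedded and $a$ has degree one, then
$\OC_0(a^{\otimes(n+1)})=\langle(\theta\m_n)(a^{\otimes n}),a\rangle\,e_1$.
\item[(iv)] If $L$ is embedded, then $H(1)-(\theta^2\m_{-1})e_1$ does not depend
on the local system on $L$.
\end{enumerate}
\end{assumption}

These properties are modeled on Hugtenburg's construction for a single Lagrangian
under regularity hypotheses~\cite{HugA,HugB}. There $H$ counts disks with two
interior marked points and one boundary marked point on a common horocycle.
Property (iv) comes from forgetting the boundary point, an identity also used in
\cite[\S8]{Han}. We do not verify Assumption~\ref{A4} for the whole category.

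\end{document}
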